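\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\bu}{{\bf u}}
\newcommand{\bb}{{\bf b}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Mass Quantization at Blow-up for the 2D Stochastic Self-consistent Keller-Segel-Navier-Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the finite-time singularities of the self-consistent Keller-Segel-Navier-Stokes system in $\R^2$, with or without multiplicative noise, for data of any mass and with no symmetry. Almost surely on the event of blow-up, the cell density converges to an integrable function plus finitely many Dirac masses, and each of these is an integer multiple of $8\pi$. The blow-up is of type II, and at most times the density resolves into stationary bubbles. We also show that the collapse acts back on the fluid. A Dirac mass larger than $8\pi$ forces a type II singularity of the Navier-Stokes velocity, and there is a compact family of smooth data, with the fluid at rest, on which the velocity has no uniform bound.
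\end{abstract}

\section{Introduction}
This paper concerns the singularities of the stochastic Keller-Segel-Navier-Stokes (KS-NS) system
\begin{align}\label{sys}
\left\{\begin{array}{l}
\partial_tn+\bu\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad c=-\frac1{2\pi}\ln|\cdot|*n,\\[2pt]
d\bu+((\bu\cdot\nabla)\bu+\nabla P)\,dt=(\Delta\bu+n\nabla c)\,dt+{\bf f}(\bu)\,dW_t,\qquad \nabla\cdot\bu=0,\\[2pt]
(n,\bu)(\cdot,0)=(n_0,\bu_0),
\end{array}\right.
\end{align}
posed in $\R^2$. The unknowns are the cell density $n\ge0$, the chemical concentration $c$, the velocity $\bu$ and the pressure $P$, and $W$ is a Wiener process. The cells push the fluid with the force $n\nabla c$, and their mass $M=\int n_0$ is conserved.

Without the fluid, \eqref{sys} is the Patlak-Keller-Segel (PKS) system, whose solutions are global exactly when $M\le8\pi$ \cite{BDP,Wei}. Above this mass, Childress and Percus \cite{CP} predicted collapse to point masses, and Herrero and Vel\'azquez \cite{HV} constructed an example. Senba and Suzuki \cite{SS} proved that every singularity consists of finitely many point masses. These are quantized in units of $8\pi$ \cite{Suz,CLW}. Two bubbles can collide and form a mass $16\pi$ \cite{CGMN}, and radial solutions are classified in \cite{BC}.

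For the coupled system, the theory has concentrated on global existence. Gong and He \cite{GH} introduced the deterministic model and solved it globally for $M<8\pi$. Lai, Wei and Zhou \cite{LWZ} included $M=8\pi$, and Wang, Wei and Zhang \cite{WWZ} removed the moment assumption. Kong, Lai and Tawri \cite{KLT} proved global well-posedness of the stochastic system for $M<8\pi$; see \cite{KT} for suppression of blow-up by a random shear. Radial solutions with $M>8\pi$ can blow up \cite{GH}, but for them the cells and the fluid decouple. We know of no description of the singularities when the coupling is active, even for ${\bf f}=0$.

Our goal is to give such a description. The obstacle is that the coupling is critical: the deterministic system is invariant under
\begin{equation}\label{scale}
(n,\bu)\mapsto\big(\sigma^2n(\sigma x,\sigma^2t),\ \sigma\bu(\sigma x,\sigma^2t)\big).
\end{equation}
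The PKS theory starts from a uniform bound on $\frac d{dt}\int n\chi$ for smooth $\chi$. Here this derivative contains $\int n\bu\cdot\nabla\chi$. For $M>8\pi$ the free energy is not bounded below, so it does not bound $\bu$. Even an $H^1$ bound would not control $\bu$ at a point mass, which is a form of the Stokes paradox. Thus it is not clear that $n(t)$ has a limit at the blow-up time, or that the blow-up set is finite.

The proof has three parts. First, we show that any density is a sum of stationary bubbles, up to an $L^2$ error controlled by its flux. This bounds the free energy from below by minus the logarithm of its dissipation, so the total dissipation diverges at most logarithmically. Second, we show that a bubble cannot stay extremely small, because it absorbs the surrounding cells and then collapses. This controls its speed. Third, an argument valid for every incompressible flow shows that no mass is left at the self-similar density.

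Several tools come from earlier work. The symmetrization of the chemotactic term is that of \cite{SS}, and the truncated entropy is in the spirit of \cite{GH,KLT}. Gaussian averages of the density were used for PKS in \cite{Wei}. Velocity-independent estimates of the distribution of $n$ appear in \cite{WWZ}. The quantity $c_{zz}-\frac12c_z^2$ is classical for the Liouville equation; see e.g.\ \cite{CW}.

\subsection{Definitions and Main Results}
Let $W$ be a cylindrical Wiener process on a separable Hilbert space $\mathfrak U$, over a stochastic basis satisfying the usual conditions. We write $\mathcal P$ for the Helmholtz projection, $H^1_\sigma$ for the divergence-free fields in $H^1(\R^2)$, $L_2$ for Hilbert-Schmidt operators, and $C_0$ for continuous functions vanishing at infinity. Our assumptions are the following.

\medskip\noindent(H1). ${\bf f}:H^1_\sigma\to L_2(\mathfrak U;H^1)$ is Lipschitz, and $\|{\bf f}(\bu)\|_{L_2(\mathfrak U;L^2)}\le K(1+\|\bu\|_{L^2})$.

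\medskip\noindent(H2). $0\le n_0\in L^1\cap C_0$, $M>0$, $n_0\ln(1+|x|)\in L^1$, and $\bu_0\in H^1_\sigma$.

\medskip\noindent They cover the noise and the data of \cite{KLT}, with no restriction on $M$, and they allow ${\bf f}=0$.

\begin{definition}
A \textbf{local mild solution} is a stopping time $\tau>0$ together with an adapted process $(n,\bu)$, continuous on $[0,\tau)$ in $\mathbb X=(L^1\cap C_0)\times H^1_\sigma$, such that
\begin{align*}
n(t)&=e^{t\Delta}n_0-\int_0^te^{(t-s)\Delta}\nabla\cdot\big(n(\bu+\nabla c)\big)ds,\\
\bu(t)&=e^{t\Delta}\bu_0+\int_0^te^{(t-s)\Delta}\mathcal P\big(n\nabla c-\bu\cdot\nabla\bu\big)ds+\int_0^te^{(t-s)\Delta}\mathcal P{\bf f}(\bu)\,dW_s .
\end{align*}
It is \textbf{maximal} if $\|(n,\bu)\|_{\mathbb X}$ is almost surely unbounded on $[0,\tau)$ when $\tau<\infty$.
\end{definition}

The \emph{bubbles}, which are steady states of mass $8\pi$, and the \emph{dissipation} are
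\begin{equation}\label{defD}
U_{a,\lambda}(x)=\frac{8\lambda^2}{(\lambda^2+|x-a|^2)^2},\qquad
\D=e+I+\|\bu\|_{H^1}^2,\quad I=\int_{\{n>1\}}n|\nabla(\ln n-c)|^2dx .
\end{equation}
We set $\D=\infty$ at the null set of times where $n\notin H^1$. Our main result is the following.

\begin{theorem}\label{thm1}
Assume (H1)-(H2), and let $(n,\bu,\tau)$ be the maximal mild solution of \eqref{sys}. Almost surely on $\{\tau<\infty\}$, the following statements hold.
\begin{itemize}
\item[(i)] There are a finite nonempty set $\mathcal S=\{x_1,\dots,x_m\}$, positive integers $k_i$ and a positive function $n_*\in L^1$ such that
\[
n(t)\rightharpoonup 8\pi\sum_{i=1}^mk_i\delta_{x_i}+n_*\qquad\text{narrowly as }t\uparrow\tau .
\]
Outside any neighborhood of $\mathcal S$, the density stays bounded and converges to $n_*$ in $L^1$.
\item[(ii)] $(\tau-t)\|n(t)\|_{L^\infty}\to\infty$. On the other hand, for some finite $\Lambda$,
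\[
\int_0^t\D\,ds\le\Lambda\ln\frac\Lambda{\tau-t}\quad(t<\tau),\qquad \int_0^\tau\|n\|_{L^2}^{1/26}dt<\infty .
\]
\item[(iii)] Let $N=\sum k_i$, and let $t_l\uparrow\tau$ with $(\tau-t_l)\D(t_l)$ bounded. Along a subsequence,
\[
\Big\|n(t_l)-n_*-\sum_{j=1}^NU_{a_j^l,\lambda_j^l}\Big\|_{L^1}\to0,\qquad
\frac{\lambda^l_j}{\sqrt{\tau-t_l}}\to0,\qquad \inf_l\frac{|a_i^l-a_j^l|}{\sqrt{\tau-t_l}}>0\quad(i\ne j),
\]
for suitable centers $a^l_j$ and scales $\lambda^l_j$.
\end{itemize}
\end{theorem}

By (ii), the times with $(\tau-t)\D(t)\le B$ have lower density at least $1-\Lambda/B$ for the measure $dt/(\tau-t)$, so (iii) applies at most times. Since $8\pi N<M$, a solution with $M\le16\pi$ can blow up at only one point, with mass exactly $8\pi$. The event $\{\tau<\infty\}$ does occur for every admissible noise; see \eqref{life}--\eqref{conc}.

The next two results concern the fluid. The first says that bubbles cannot collide unless the Navier-Stokes velocity blows up faster than the self-similar rate.

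\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, almost surely, if $k_i\ge2$ then for every $\rho>0$
\[
\limsup_{t\uparrow\tau}\sqrt{\tau-t}\,\|\bu(t)\|_{L^\infty(B_\rho(x_i))}=\infty .
\]
\end{theorem}

\begin{theorem}\label{thm3}
Let ${\bf f}=0$ and $16\pi<M<24\pi$. There are positive Schwartz functions $n^0,n^1$ of mass $M$ with the following property. The solutions $(n_\theta,\bu_\theta)$ with data $((1-\theta)n^0+\theta n^1,{\bf 0})$, $\theta\in[0,1]$, blow up at times $\tau_\theta<1$, and
\[
\sup_{\theta\in[0,1]}\ \sup_{t<\tau_\theta}\|\bu_\theta(t)\|_{L^\infty}=\infty .
\]
\end{theorem}

So no Sobolev norm of the data controls the velocity up to the blow-up time. We do not decide whether a single member of this family has unbounded velocity, or whether $k_i\ge2$ occurs for \eqref{sys}.

Section \ref{s2} collects standard facts. Section \ref{s3} proves the bubble decomposition and the dissipation bound. Section \ref{s4} controls the transport of mass up to time $\tau$. Theorem \ref{thm1} is proved in Section \ref{s5}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{s6}.

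\section{Preliminaries}\label{s2}
We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Constants depend only on $M$ unless stated otherwise. We abbreviate $\|\cdot\|_{L^p(\R^2)}$ to $\|\cdot\|_p$. With $\bb=\bu+\nabla c$, the density equation reads
\begin{equation}\label{neq}
\partial_tn+\bb\cdot\nabla n-\Delta n=n^2,\qquad \nabla\cdot\bb=-n\le0 .
\end{equation}

\begin{lemma}[Local theory]\label{loc}
There is a unique maximal mild solution. Almost surely, $n$ is unbounded on $\R^2\times[0,\tau)$ if $\tau<\infty$. On each $[0,t_1]\subset[0,\tau)$ we have $\int n=M$, $n\in L^2_tH^1_x$, $\int n\ln(1+|x|)$ is bounded, and
\begin{equation}\label{aron}
n(t)\ge C^{-1}e^{(t-s)\Delta/C}n(s),\qquad s<t\le t_1,
\end{equation}
where $C$ depends on $t_1$ and on the path. If ${\bf f}=0$, then $\tau$ is lower semicontinuous in the data, and the solution on $[0,t_1]$ is continuous in the data.
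\end{lemma}
\begin{proof}
We have $\|n\bb\|_{L^1\cap L^4}+\|n\nabla c-\bu\cdot\nabla\bu\|_{4/3}\le C\|(n,\bu)\|_{\mathbb X}^2$. Hence the deterministic integrands are quadratic maps of $\mathbb X$ into itself, of norm $O((t-s)^{-3/4})$. The usual cut-off and fixed-point argument \cite{ZZ,KLT} gives the maximal solution and the last assertion. While $n$ is bounded, so is $\|n\nabla c\|_2$. It\^o's formula for $\|\bu\|_{H^1}^2$ and the planar identity $\langle\bu\cdot\nabla\bu,\Delta\bu\rangle=0$ then bound $\mathbb E\sup\|\bu\|_{H^1}^2$ on bounded time intervals. This gives the blow-up criterion. The rest is linear theory for $\partial_tn=\Delta n-\nabla\cdot(\bb n)$ with $\bb\in L^\infty_tL^4_x$, whose fundamental solution has two-sided Gaussian bounds \cite{Ar,Zh}.
\end{proof}

For a Lipschitz field $\Psi$, symmetrization gives
\begin{equation}\label{sym}
\int n\nabla c\cdot\Psi=-\frac1{4\pi}\iint\frac{(\Psi(x)-\Psi(z))\cdot(x-z)}{|x-z|^2}\,n(x)n(z)\,dx\,dz .
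\end{equation}
Consequently, for $\chi\in C^2_b$,
\begin{equation}\label{weak}
\Big|\frac d{dt}\int n\chi\Big|\le C\|\nabla^2\chi\|_\infty+\int n|\bu||\nabla\chi| .
\end{equation}
For $\beta\in C^{1,1}$ with $\beta(0)=0$ we have the standard identities
\begin{align}
\frac d{dt}\int\beta(n)&=-\int\beta''(n)|\nabla n|^2+\int n\,\big(n\beta'(n)-\beta(n)\big),\label{beta}\\
\frac d{dt}\,\frac12\int nc&=-\int n^2+\int n|\nabla c|^2+\int n\bu\cdot\nabla c .\label{pot}
\end{align}

\begin{lemma}\label{trace}
If $g\ge0$ and $\|g\|_1\le m$, then $\int g|\bu|^2\le Cm\|\bu\|_{H^1}^2\ln(e+\|g\|_2/m)$.
\end{lemma}
\begin{proof}
Combine $\|\bu\|_{2q}^2\le Cq\|\bu\|_{H^1}^2$ with $\|g\|_{q'}\le m(\|g\|_2/m)^{2/q}$, and take $q=2\ln(e+\|g\|_2/m)$.
\end{proof}

The last lemma is the local maximum principle for drifts of nonpositive divergence; cf.\ \cite{NU}.

\begin{lemma}\label{moser}
Let $v\ge0$ be a locally bounded weak subsolution of $\partial_tv+\bb\cdot\nabla v-\Delta v\le Vv$ in $B_{2\rho}\times[t_0,t_1)$, where $t_1-t_0\le1$ and $\nabla\cdot\bb\le0$. Then
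\[
\sup_{B_\rho\times[t_0,t_1)}v\le C\Big(\sup_{B_{2\rho}}v(t_0)+\|v\|_{L^3(t_0,t_1;L^6(B_{2\rho}))}\Big),
\]
where $C$ depends only on $\rho$ and on the norms of $\bb$ and $V$ in $L^{12}_tL^{3/2}_x$.
\end{lemma}
\begin{proof}
Let $q\ge2$, $w=v^{q/2}$, and let $\phi$ be a spatial cut-off. Test with $v^{q-1}\phi^2$. The term containing $\nabla\cdot\bb$ has a good sign, so
\[
\sup_t\int w^2\phi^2+\iint|\nabla(w\phi)|^2\le C\int w^2(t_0)\phi^2+Cq(1+\|\nabla\phi\|_\infty^2)\|w{\bf 1}_{\operatorname{supp}\phi}\|^2_{L^{24/11}_tL^6_x}.
\]
The left side controls $\|w\phi\|^2_{L^{30/11}_tL^{15/2}_x}$. Both exponents have gained the factor $5/4$, and Moser's iteration concludes the proof.
\end{proof}

\section{Bubble Decomposition and Free-energy Estimates}\label{s3}
We begin with a statement about a single density.

\begin{proposition}\label{static}
There is an absolute constant $\eps>0$ with the following property. Let $0\le\rho\in W^{1,1}\cap L^\infty$ have compact support and mass at most $M$. Let $c$ be its Newtonian potential, and suppose that $\|\nabla\rho-\rho\nabla c\|_1\le\eps/R$. Then there are $N\lesssim1$ bubbles (possibly none) such that
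\[
\lambda_j\le R,\qquad |a_i-a_j|\ge R/2\quad(i\ne j),\qquad \Big\|\rho-\sum_{j=1}^NU_{a_j,\lambda_j}\Big\|_2\lesssim R^{-1}.
\]
\end{proposition}
\begin{proof}
By scaling we take $R=1$. Put ${\bf j}=\nabla\rho-\rho\nabla c$, $p=e^{-c/2}$ and $\mathcal Q=\operatorname{span}\{1,x_1,x_2,|x|^2\}$. We write $\|\cdot\|_B$ for the supremum norm on $B$. In Steps 1--3 all constants are absolute.

\smallskip\noindent{\bf Step 1}: \emph{$p$ is almost a paraboloid.}
In complex notation, $\Theta=c_{zz}-\frac12c_z^2$ satisfies
\[
\Theta_{\bar z}=-\tfrac14(\rho_z-\rho c_z),\qquad p_{zz}=-\tfrac12\Theta p .
\]
As $\Theta$ vanishes at infinity, $\Theta=(\pi z)^{-1}*\Theta_{\bar z}$. Hence $\|\Theta\|_{L^{3/2}(B)}\lesssim\eps r^{1/3}$ on every ball $B$ of radius $r$.

For real $\psi\in W^{2,3/2}(B_1)$ we have $\partial_z\Delta\psi=4\partial_{\bar z}\psi_{zz}$. Recall Ne\v cas' inequality $\|g-\bar g\|_{L^{3/2}(B_1)}\lesssim\|\nabla g\|_{W^{-1,3/2}(B_1)}$, where $\bar g$ is the mean of $g$ \cite[Chapter III]{Ga}. Applied to $g=\Delta\psi$, it gives $\|\nabla^2(\psi-\kappa|x|^2)\|_{L^{3/2}(B_1)}\lesssim\|\psi_{zz}\|_{L^{3/2}(B_1)}$ for some $\kappa\in\R$. We use $W^{2,3/2}(B_1)\subset L^\infty(B_1)$ and rescale. Thus for every ball $B$ of radius $r$ there is $Q\in\mathcal Q$ with
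\begin{equation}\label{rig}
\|p-Q\|_B\lesssim\eps r\|p\|_B .
\end{equation}

The only $Q\in\mathcal Q$ with $Q\ge0$ on $B_1$, $Q(0)=0$ and $\|Q\|_{B_1}=1$ is $|x|^2$. Fix $\eta=10^{-4}$. By compactness there is $\delta\in(0,\eta)$ such that the following holds for small $\eps$. Suppose that $r\le4$, $s=\|p\|_{B_r(a)}$ and $p(a)\le\delta s$. Then the polynomial $Q=\alpha+\gamma\cdot(x-a)+\kappa|x-a|^2$ in \eqref{rig} satisfies
\begin{equation}\label{par}
|\alpha|+|\gamma|r+|\kappa r^2-s|\le\eta s,\qquad\text{and so}\qquad\big\|p-sr^{-2}|x-a|^2\big\|_{B_r(a)}\le2\eta s .
\end{equation}

\noindent{\bf Step 2}: \emph{The potential near a concentration point.}
Call $x_0$ a concentration point if $p(x_0)\le\delta\|p\|_{B_1(x_0)}$. Let $a$ minimize $p$ on $\overline{B_4(x_0)}$. By \eqref{par} on that ball, $|a-x_0|\le1/10$. Put $r_k=2^{1-k}$, $B^k=B_{r_k}(a)$ and $s_k=\|p\|_{B^k}$. Let $Q_k$ be given by \eqref{rig} on $B^k$, with leading coefficient $\kappa_k$. Since $p(a)\le\delta s_0$ and $s_k\downarrow p(a)>0$, there is a last index $k_*$ with $p(a)\le\delta s_{k_*}$.

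For $k\le k_*$, \eqref{par} gives $s_k\simeq\kappa_kr_k^2$. Also $\|Q_{k+1}-Q_k\|_{B^{k+1}}\lesssim\eps r_ks_k$, so $|\kappa_{k+1}-\kappa_k|\lesssim\eps r_k\kappa_k$. Therefore $\kappa_k\simeq\kappa:=\kappa_{k_*}$, and $\|Q_{k+1}-Q_k\|_{B^i}\lesssim\eps r_k\kappa r_i^2$ for $i\le k<k_*$. Summing in $k$, we find for $Q=Q_{k_*}$ that
\[
\|p-Q\|_{B^i}\lesssim\eps\kappa r_i^3,\qquad i\le k_* .
\]
By \eqref{par}, $p\ge s_i/5$ on $B^i\setminus B^{i+1}$. On $B^{k_*}$ we have $p\ge p(a)>\delta s_{k_*+1}\ge\delta s_{k_*}/5$. With $d(x)=r_{k_*}+|x-a|$, it follows that $p\simeq\kappa d^2$ and $|p-Q|\lesssim\eps d\,p$ on $B_2(a)$.

By \eqref{par}, the vertex $a'$ of $Q$ lies within $\eta r_{k_*}$ of $a$. Hence $Q=\kappa(\lambda^2+|x-a'|^2)$ with $\lambda\simeq r_{k_*}$. Moreover $\lambda\le1/10$, because $\kappa\lambda^2\le Q(a)\le\eta s_{k_*}$. Put $U=U_{a',\lambda}$ and $\psi=-2\ln(p/Q)$. Since $-\Delta\ln U=U$, we have on $B_2(a)$
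\begin{equation}\label{psi}
e^c=\text{const}\cdot Ue^\psi,\qquad|\psi|\lesssim\eps d,\qquad-\Delta\psi=\rho-U .
\end{equation}

\noindent{\bf Step 3}: \emph{The density near a concentration point.}
Write $\rho=wUe^\psi$, so that ${\bf j}=Ue^\psi\nabla w$. Let $A_k=B^k\setminus B^{k+2}$ for $k<k_*$, and $A_{k_*}=B^{k_*}$. Let $w_k$ be the mean of $w$ on $A_k$, and $j_k=\int_{A_k}|{\bf j}|$. Then $\sum j_k\lesssim\eps$, and $U\simeq\lambda^2r_k^{-4}$ on $A_k$. The Sobolev-Poincar\'e inequality for $W^{1,1}\subset L^2$ gives
\[
\|w-w_k\|_{L^2(A_k)}\lesssim\lambda^{-2}r_k^4j_k,\qquad|w_k-w_{k+1}|\lesssim\lambda^{-2}r_k^3(j_k+j_{k+1}).
\]
With $\bar w=w_{k_*}$, we get $\|U(w-\bar w)\|_{L^2(A_k)}\lesssim\sum_{i\ge k}8^{k-i}j_i$. Also $\|U(e^\psi-1)\|_{L^2(B_2(a))}\lesssim\eps\|Ud\|_2\lesssim\eps$. Hence
\[
\|\rho-\bar wU\|_{L^2(B_2(a))}\lesssim\eps(1+\bar w).
\]
Let $\chi$ be a cut-off for $B^{k_*}$. Then $\int U\chi\gtrsim1$, and \eqref{psi} gives $|\int(\rho-U)\chi|=|\int\psi\Delta\chi|\lesssim\eps\lambda$. So $|\bar w-1|\lesssim\eps\lambda(1+\bar w)$. Since $\|U\|_2\simeq\lambda^{-1}$, we conclude that
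\begin{equation}\label{near}
\|\rho-U\|_{L^2(B_2(a))}\lesssim\eps .
\end{equation}

\noindent{\bf Step 4}: \emph{Conclusion.}
Take a maximal $1$-separated family of concentration points, with the associated balls $B_2(a)$ and bubbles $U_j$. The balls have bounded overlap, and by \eqref{near} each carries mass at least $4\pi$. So $N\lesssim1$. The centers $a'_j$ are $\frac12$-separated.

If $x$ lies in none of these balls, then $B=B_{1/2}(x)$ contains no concentration point, so $\sup_Bp\le\delta^{-1}\inf_Bp$. Since $\nabla(\rho p^2)=p^2{\bf j}$, Sobolev's inequality gives $\|\rho\|_{L^2(B)}\lesssim\int_B(|{\bf j}|+\rho)$. By a covering argument, $\rho$ is bounded in $L^2$ outside the balls. Finally, each $U_j$ is bounded in $L^2$ outside $B_{1/4}(a'_j)$, and these smaller balls are disjoint. Together with \eqref{near}, this proves the estimate.
\end{proof}

We now define the modified free energy
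\[
\F[n]=\int\beta_0(n)-\frac12\int nc,\qquad \beta_0(s)=\begin{cases}s^2/2,&s\le1,\\ s\ln s+1/2,&s\ge1.\end{cases}
\]

\begin{lemma}\label{dec}
There is $\kappa=\kappa(M)\in(0,1)$ such that, whenever $\D<\infty$ and $R=\kappa\D^{-1/2}$,
\begin{equation}\label{decomp}
n=\sum_{j=1}^NU_{a_j,\lambda_j}+g,\qquad N\lesssim1,\quad\lambda_j\le R,\quad|a_i-a_j|\ge R/2,\quad\|g\|_2\lesssim\D^{1/2}.
\end{equation}
Moreover, $\F[n]\ge-C\ln\D$.
\end{lemma}
\begin{proof}
Let $\rho=(n-1)_+$, which has compact support, and let $c_1$ be the potential of $\min(n,1)$. The flux of $\rho$ is
\[
{\bf 1}_{\{n>1\}}\big(\nabla n-n\nabla c+\nabla c+\rho\nabla c_1\big).
\]
Since $\int_E|\nabla c|\lesssim|E|^{1/2}$ and $\|\nabla c_1\|_\infty\lesssim1$, its $L^1$ norm is at most $\sqrt{MI}+C$. Proposition \ref{static} and $\|\min(n,1)\|_2\le\sqrt M$ give \eqref{decomp}.

Put $\hat n(x)=R^2n(Rx)=\sum U_j+\hat g$. The rescaled bubbles have scales $\hat\lambda_j\le1$ and $\frac12$-separated centers $\hat a_j$, and $\|\hat g\|_2\lesssim1$. With $G=\frac1{2\pi}\ln^+\frac1{|x|}$,
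\[
\F[n]\ge\int\hat n\ln^+\hat n-\frac12\langle\hat n,G*\hat n\rangle-\frac{M^2}{4\pi}\ln\frac1R .
\]
We have $\|G*\hat g\|_\infty\lesssim1$, and $\langle U_i,G*U_j\rangle\lesssim1$ for $i\ne j$. By scaling, $\langle U_j,G*U_j\rangle\le32\pi\ln(1/\hat\lambda_j)+C$. Thus
\[
\tfrac12\langle\hat n,G*\hat n\rangle\le16\pi\sum_j\ln(1/\hat\lambda_j)+C .
\]
Let $\phi=\ln^+U_j$ on $B_{1/4}(\hat a_j)$, and $\phi=0$ elsewhere. Then $\|\phi\|_2\lesssim1$, because $U_j\le2|x-\hat a_j|^{-2}$. Using $s\ln^+s\ge s\phi-e^\phi$ on these balls, we get
\[
\int\hat n\ln^+\hat n\ge\int\hat n\phi-C\ge\sum_j\int U_j\ln U_j-C\ge16\pi\sum_j\ln(1/\hat\lambda_j)-C .
\]
The sums cancel, and the lower bound for $\F$ follows.
\end{proof}

Write $\mathcal E_0=\F[n_0]+\frac12\|\bu_0\|_2^2$ and $\mathcal E_0^-=\max(-\mathcal E_0,0)$.

\begin{proposition}\label{diss}
Let $T_0>0$ and $T=\tau\wedge T_0$. There is an almost surely finite $\Lambda$ such that
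\begin{equation}\label{loj}
\|\bu(t)\|_2^2+\int_0^t\D\,ds+\mathcal E_0^-\le\Lambda\ln\D(t)\qquad\text{for a.e. }t<T .
\end{equation}
Consequently,
\begin{equation}\label{life}
\int_0^t\D\,ds\le\Lambda\ln\frac\Lambda{T-t},\qquad T\le\Lambda e^{-\mathcal E_0^-/\Lambda}.
\end{equation}
Here $\Lambda$ depends only on $M$, $K$, $T_0$, an upper bound for $\mathcal E_0$, and a random variable whose law is universal. It is deterministic if ${\bf f}=0$.
\end{proposition}
\begin{proof}
Expanding the square in \eqref{defD} gives $I=\int_{\{n>1\}}(|\nabla n|^2/n+n|\nabla c|^2)-2\int n(n-1)_+$. Also $s\beta_0'(s)-\beta_0(s)+s-2(s-1)_+\le3/2$. So \eqref{beta} and \eqref{pot} yield
\[
\frac d{dt}\F[n]\le-I+\frac32M-\int n\bu\cdot\nabla c .
\]
The last term cancels against It\^o's formula for $\frac12\|\bu\|_2^2$. With Lemma \ref{dec} and (H1), we obtain for a.e.\ $t<T$
\[
\frac12\|\bu(t)\|_2^2+E(t)\le\mathcal E_0+C\int_0^t(1+\|\bu\|_2^2)ds+\mathcal N_t+C\ln\D(t),
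\]
where $E(t)=\int_0^t\D$ and $\mathcal N_t=\int_0^t\langle\bu,{\bf f}(\bu)dW\rangle$.

Put $Y(t)=e+\int_0^t(1+\|\bu\|_2^2)^2ds$, so that $\langle\mathcal N\rangle_t\le CY(t)$. By the Dambis-Dubins-Schwarz theorem, $\mathcal N_t=B_{\langle\mathcal N\rangle_t}$ for a Brownian motion $B$ on an extension of the probability space. By the law of the iterated logarithm, $\zeta=\sup_sB_s^2/((e+s)\ln(e+s))$ is finite \cite{RY}. We now allow constants to depend on $\zeta$ and on the quantities in the statement. Then
\begin{equation}\label{pre}
\|\bu\|_2^2+E+\mathcal E_0^-\le C\sqrt{Y\ln Y}+C\ln\D .
\end{equation}
In particular $Y'\le CY\ln Y+C\ln^2\D$. Jensen's inequality gives $\int_0^t\ln^2\D\le C\ln^2(e+E(t))$. Comparison with $y'=Cy\ln y$ then yields
\[
Y(t)\le\big(C\ln^2(e+E(t))\big)^{\exp(CT_0)}.
\]
So the first term on the right of \eqref{pre} is at most $\frac12E+C$, and \eqref{loj} follows.

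Finally, \eqref{loj} implies $\frac d{dt}e^{-(E+\mathcal E_0^-)/\Lambda}\le-1/\Lambda$. Integration over $(t,T)$ gives \eqref{life}.
\end{proof}

We record that for $0<\sigma\le1$, by a change of variables,
\begin{equation}\label{conc}
\F[\sigma^{-2}n_0(\cdot/\sigma)]\le2M\Big(1-\frac M{8\pi}\Big)\ln\frac1\sigma+C(n_0).
\end{equation}
By \eqref{life}, sufficiently concentrated data with $M>8\pi$ therefore blow up with probability close to one.

\section{Estimates up to the Blow-up Time}\label{s4}
The rest of the argument is pathwise. Fix a path with $\tau<\infty$. We move the origin of time to a positive time close to $\tau$, and denote the blow-up time by $T\le1$. By Proposition \ref{diss} and \eqref{aron}, there is a finite $\Lambda\ge1$ such that
\begin{equation}\label{hyp}
\|\bu(t)\|_2^2+\int_0^t\D\le\Lambda\ln\D(t)\ \text{ a.e.},\qquad n(x,0)\ge e^{-\Lambda(1+|x|^2)},\qquad\int_{|x|>\Lambda}n(x,0)\,dx\le\frac12 .
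\end{equation}
As in Proposition \ref{diss}, this implies $\int_0^t\D\le\Lambda\ln(\Lambda/(T-t))$. We write $C_\Lambda$ for constants that depend only on $M$ and $\Lambda$.

H\"older's inequality on dyadic intervals approaching $T$ shows that, for $h\ge0$ and fixed $q\in(0,1)$,
\begin{equation}\label{dyad}
\int_0^th\le C_\Lambda\ln\frac{C_\Lambda}{T-t}\ \text{ for all }t<T\quad\Longrightarrow\quad\int_0^Th^q\le C_\Lambda .
\end{equation}
This applies to $\D$, so $\|\bu\|_2\in L^{12}(0,T)$. Hence $\|\bb\|_{L^{12}(0,T;L^{3/2}(B))}\le C_\Lambda$ on every ball of radius at most $4$.

\begin{lemma}\label{low}
We have $n(x,t)\ge e^{-C_\Lambda(1+|x|^2)}$ on $\R^2\times[0,T)$.
\end{lemma}
\begin{proof}
By \eqref{neq}, $v=\ln^+(1/n)$ is a subsolution as in Lemma \ref{moser}, with $V=0$. By \eqref{aron}, the function $S(t)=\sup_xv(x,t)/(1+|x|^2)$ is bounded on compact subsets of $[0,T)$. Lemma \ref{moser} on unit balls gives
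\[
\sup_{[t_0,t_1]}S\le C_\Lambda S(t_0)+C_\Lambda(t_1-t_0)^{1/3}\sup_{[t_0,t_1]}S .
\]
The last term can be absorbed on intervals of a fixed short length. Since $S(0)\le\Lambda$, a bounded number of such steps proves the lemma.
\end{proof}

We measure concentration by the radius at which a Gaussian average of $n$ reaches $8\pi$:
\[
H(\xi,r,t)=\int n(x,t)e^{-|x-\xi|^2/r^2}dx,\qquad r(t)=\sup\Big\{r\in(0,1]:\ \sup_\xi H(\xi,r,t)\le8\pi\Big\}.
\]
For $\nu\in(0,1]$, we shall use the condition
\begin{equation}\label{L}
n(\cdot,t)\ge\nu\ \text{ on }B_1(\xi)\quad\text{whenever }H(\xi,1,t)\ge4 .
\end{equation}
On a compact subinterval of $[0,T)$, \eqref{L} holds for some $\nu$, and $r(t)$ is bounded below. There $H$ is $C^1$, $\partial_tH$ is bounded, and $\partial_rH\gtrsim\nu r$ wherever $H\ge4$. Thus $r(t)$ is locally Lipschitz.

\begin{lemma}\label{size}
Suppose that \eqref{L} holds and $\D<\infty$. Then, with $r=r(t)$, the scales in \eqref{decomp} satisfy
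\[
\|n\|_2+\sum_j\lambda_j^{-1}\lesssim\nu^{-3/2}r^{-3}\D^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $s=\delta\nu r^2\D^{-1/2}$ with $\delta=\delta(M)$ small. It suffices to show that $\lambda_j\gtrsim sr\sqrt\nu$, and we may assume $\lambda_j\le s$. Since $n\ge U_{a_j,\lambda_j}+g$, we have $H(a_j,1,t)\ge4$. We use this lower bound for $n$ on $B_s(a_j)$, and \eqref{L} on $B_r(a_j)\setminus B_{r/2}(a_j)$. This gives
\[
8\pi\ge H(a_j,r,t)\ge8\pi\Big(1-\frac{s^2}{r^2}-\frac{\lambda_j^2}{s^2}\Big)-Cs\D^{1/2}+\frac{\nu r^2}2 .
\]
For small $\delta$, it follows that $\lambda_j^2\gtrsim\nu r^2s^2$.
\end{proof}

The next lemma is the key dynamical estimate. It shows that $r$ decreases unless the dissipation is large.

\begin{lemma}\label{key}
Let $t$ be a time at which $r$ is differentiable, $\D<\infty$, \eqref{L} holds, and $r\le\min(\nu,1/e)$. Then
\begin{equation}\label{crude}
(r^2)'\le C+C\nu^{-1/2}\Big(\int n|\bu|^2\Big)^{1/2}.
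\end{equation}
For every $\eta>0$ there is $\eps_0(\eta,M)>0$ such that, if in addition $r^2\D\ln(1/r)\le\eps_0$, then
\begin{equation}\label{fine}
(r^2)'\le-3+\nu^{-1/2}\min\Big\{Cr^{1/2}\D^{3/4}\ln\frac1r,\ \eta\|\bu\|_\infty\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi$ maximize $H(\cdot,r,t)$. Put
\[
\hat n(x)=r^2n(\xi+rx),\quad\hat\bu(x)=r\bu(\xi+rx),\quad\varphi=e^{-|x|^2},\quad X=x\varphi,\quad y=\int\hat n|x|^2\varphi .
\]
Then
\begin{equation}\label{touch}
\int\hat n\varphi=8\pi,\qquad\int\hat nX=0,\qquad y\gtrsim\nu r^2\ge r^3 .
\end{equation}
The function $t'\mapsto H(\xi,r(t'),t')$ has a maximum at $t$, and $\partial_rH=2y/r$. Therefore
\begin{equation}\label{rprime}
(r^2)'=\frac{2\mathcal B-\mathcal A}y,\qquad\mathcal A=\int\hat n(\Delta\varphi+\nabla\hat c\cdot\nabla\varphi),\qquad\mathcal B=\int\hat n\,\hat\bu\cdot X,
\end{equation}
where $\hat c$ is the potential of $\hat n$.

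\smallskip\noindent{\bf Step 1}: \emph{The chemotactic term.}
Let $Y(x)=x|x|^{-2}{\bf 1}_{\{|x|>1\}}$, and define the symmetric kernels
\begin{align*}
\mathcal K(x,z)&=\frac{(X(x)-X(z))\cdot(x-z)}{|x-z|^2}=\varphi(x)+(\varphi(x)-\varphi(z))\frac{z\cdot(x-z)}{|x-z|^2},\\
\mathcal K_1(x,z)&=\mathcal K(x,z)-\varphi(x)\varphi(z)+X(z)\cdot Y(x)+X(x)\cdot Y(z).
\end{align*}
By \eqref{sym} and \eqref{touch},
\[
\mathcal A=4y-32\pi+\frac1{2\pi}\iint\mathcal K\,\hat n\hat n=4y+\frac1{2\pi}\iint\mathcal K_1\,\hat n\hat n .
\]
We claim that for $|z|\le|x|$,
\begin{equation}\label{ker}
|\mathcal K_1(x,z)|\lesssim|X(x)||X(z)|+|z|^2\varphi(z)\frac{{\bf 1}_{\{|x|>1\}}}{1+|x-z|}.
\end{equation}
Note that $|\varphi(x)-\varphi(z)|\le2\varphi(z)|x||x-z|$. There are three cases.

\noindent{\bf Case 1.} If $|x|\le1$, then $|\mathcal K_1|\le|z|^2+2|x||z|\lesssim|X(x)||X(z)|$.

\noindent{\bf Case 2.} If $|x|>1$ and $|z|\le1/2$, then
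\[
\mathcal K_1=\varphi(x)\Big(1-\varphi(z)+\frac{z\cdot(x-z)}{|x-z|^2}\Big)+X(z)\cdot\Big(\frac x{|x|^2}-\frac{x-z}{|x-z|^2}\Big),
\]
so $|\mathcal K_1|\lesssim\varphi(x)|z|+|z|^2|x|^{-2}$.

\noindent{\bf Case 3.} If $|x|>1$ and $|z|>1/2$, then $\varphi(x)\varphi(z)\le2|X(x)||X(z)|$. Also $|x|^2\varphi(x)\lesssim|z|^2\varphi(z)$ and $1+|x-z|\le3|x|$. So the two terms containing $Y$ are bounded by the last term of \eqref{ker}. The same holds for $\mathcal K$, by its first expression if $|x-z|\ge1$ and by its second otherwise.

This proves \eqref{ker}, and hence
\begin{equation}\label{A}
|\mathcal A-4y|\lesssim\Big(\int\hat n|X|\Big)^2+\int\hat n|z|^2\varphi\,\Pi\,dz,\qquad\Pi(z)=\int_{|x|>1}\frac{\hat n(x)\,dx}{1+|x-z|}\le M .
\end{equation}
By the Cauchy-Schwarz inequality, $|\mathcal A|\lesssim y$ and $|\mathcal B|\le r\sqrt y\,(\int n|\bu|^2)^{1/2}$. With \eqref{touch} and \eqref{rprime}, this gives \eqref{crude}.

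\smallskip\noindent{\bf Step 2}: \emph{One bubble.}
Now put $\eps=r\D^{1/2}$ and $\ell=\ln(1/r)$, and assume $\eps^2\ell\le\eps_0$. Below, $o(1)$ denotes quantities that tend to zero with $\eps_0$, at a rate depending only on $M$.

We rescale \eqref{decomp}, so that $R$ becomes $\hat R=\kappa/\eps$. At most one center lies in $B_{\hat R/4}$, and the other bubbles are $O(\hat R^{-2})$ on $B_{\hat R/8}$. By \eqref{touch}, there is exactly one such center. Thus $\hat n=U+g$ with $U=U_{a,\lambda}$ and
\[
\|g\|_{L^2(B_{\hat R/8})}\lesssim\eps,\qquad\|g\|_1\lesssim1,\qquad\int|g|\varphi\lesssim\eps .
\]
Since $\int U(1-\varphi)=\int g\varphi$, we have $\lambda+|a|=o(1)$. For fixed $A\ge2$ and small $\eps_0$, integration over $B_{A\lambda}(a)$ gives
\[
y\ge C^{-1}(|a|^2+\lambda^2\ln A)-C\eps(|a|^2+A^2\lambda^2).
\]
Hence $|a|^2\lesssim y$ and $\lambda^2=o(y)$.

For fixed $\delta>0$, let $S=B_{\delta\sqrt y}(a)$. Then $\int_{S^c}\hat n\varphi=o(1)$, so $\int_{S^c}\hat n|X|=o(\sqrt y)$ by the Cauchy-Schwarz inequality. From $\int\hat nX=0$ we get $|a|\le(\delta+o(1))\sqrt y$. As $\delta$ is arbitrary,
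\begin{equation}\label{first}
\int\hat n|X|=o(\sqrt y).
\end{equation}
For $|z|\le\hat R/16$ we have $\Pi(z)\lesssim\int_{|x|>1}U+\eps\sqrt{\ln\hat R}+\hat R^{-1}=o(1)$. The region $|z|>\hat R/16$ contributes to \eqref{A} at most $Ce^{-1/(C\eps^2)}\le Cr^{1/(C\eps_0)}=o(y)$. We conclude that $\mathcal A\ge3y$.

\smallskip\noindent{\bf Step 3}: \emph{The transport term.}
By \eqref{first}, $|\mathcal B|\le o(1)\,r\sqrt y\,\|\bu\|_\infty$. This gives the second bound in \eqref{fine}.

For the first, note that $UX(\cdot-a)$ is the gradient of a radial function about $a$, so it is orthogonal to $\hat\bu$. Therefore
\[
|\mathcal B|\lesssim|a|\int U|\hat\bu|+\Big(\int|g||x|^2\varphi\Big)^{1/2}\Big(\int|g|\varphi|\hat\bu|^2\Big)^{1/2}.
\]
By Lemma \ref{size}, in the original variables both $n$ and the bubble have $L^2$ norm $O(r^{-6})$. Also $\eps\ge r$. Lemma \ref{trace}, used in the original variables, gives
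\[
\int U|\hat\bu|^2\lesssim\eps^2\ell,\qquad\int|g|\varphi|\hat\bu|^2\lesssim\eps^3\ell .
\]
Next, $\int|g||x|^2\varphi\le y+\int U|x|^2\varphi\lesssim y+|a|^2+\lambda^2\ln(1/\lambda)\lesssim y\ell$. Finally,
\[
-\int gX=\int UX=\int U_{0,\lambda}(x)\big(X(x+a)-X(x)\big)dx=8\pi a+o(|a|),
\]
so $|a|\lesssim\int|g||X|\lesssim(\eps y\ell)^{1/2}$. Altogether $|\mathcal B|\lesssim\eps^{3/2}\ell\sqrt y$. With $\sqrt y\gtrsim r\sqrt\nu$, this proves \eqref{fine}.
\end{proof}

\begin{proposition}\label{transport}
Assume \eqref{hyp}. Then \eqref{L} holds for all $t<T$ with $\nu=C_\Lambda^{-1}$, and $\int_0^T\|n\|_2^{1/26}dt\le C_\Lambda$. Moreover, for $\chi\in C_b^2$ and $s,t<T$,
\begin{equation}\label{holder}
\Big|\int\chi\,(n(t)-n(s))\Big|\le C_\Lambda\big(\|\nabla\chi\|_\infty+\|\nabla^2\chi\|_\infty\big)|t-s|^{1/4}.
\end{equation}
\end{proposition}
\begin{proof}
Let $V=\int n|\bu|$ and $L(t)=C_\Lambda(1+\int_0^tV)$. If the constant is large, \eqref{weak} and \eqref{hyp} give $\int_{|x|>L(t)}n(t)\le1$. So $H(\xi,1,t)\ge4$ implies $|\xi|\le L(t)+C$. By Lemma \ref{low}, \eqref{L} holds with the nonincreasing function $\nu(t)=\exp(-C_\Lambda L(t)^2)$.

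Let $\mathcal O=\{t:r(t)<r_0\nu(t)^{16}\}$, with $r_0=r_0(M)$ small. We claim that
\begin{equation}\label{ode}
(r^2)'\le-1+Cr^{1/8}\D\qquad\text{a.e. on }\mathcal O .
\end{equation}
On $\mathcal O$ we have $\nu^{-1/2}\le r^{-1/32}$. If $\D\le r^{-1/2}$, then \eqref{fine} gives $(r^2)'\le-3+Cr^{3/32}\ln(1/r)\le-1$. If $\D>r^{-1/2}$, then Lemmas \ref{trace} and \ref{size} give $\int n|\bu|^2\lesssim\D\ln\D$. In this case \eqref{crude} gives $(r^2)'+1\lesssim\D^{3/4}\le r^{1/8}\D$. The claim follows.

The function $\min(r,r_0\nu^{16})^{15/8}$ is locally Lipschitz and takes values in $(0,1]$. Its derivative is nonpositive a.e.\ outside $\mathcal O$. By \eqref{ode}, it is at most $-\frac{15}{16}r^{-1/8}+C\D$ on $\mathcal O$. Hence
\[
h=\D+r^{-1/8}{\bf 1}_{\mathcal O}
\]
satisfies the hypothesis of \eqref{dyad}. Since $1/r\le h^8+C\nu^{-16}$, Lemma \ref{size} gives $\|n\|_2\lesssim\nu^{-50}h^{25}$. By Lemma \ref{trace},
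\[
V\le C_\Lambda\D^{1/2}(\ln h+L^2)^{1/2}\le C_\Lambda h^{2/3}L .
\]
Gr\"onwall's inequality and \eqref{dyad} show that $L\le C_\Lambda$. Thus $\nu\ge C_\Lambda^{-1}$, $\|n\|_2^{1/26}\le C_\Lambda h^{25/26}$ and $V^{4/3}\le C_\Lambda h^{8/9}$. The conclusions follow from \eqref{dyad} and \eqref{weak}.
\end{proof}

By \eqref{holder}, the family $n(t)$ is tight and converges narrowly to a measure $n_T$ as $t\uparrow T$.

\section{Quantization of the Cellular Mass}\label{s5}
We keep the setting of Section \ref{s4}, and put $\mathcal M(\ell,t)=\int\min(n(t),\ell)$. For concave nondecreasing $\beta$ with $\beta(0)=0$, \eqref{beta} gives
\begin{equation}\label{concave}
\frac d{dt}\int\beta(n)\ge\int|\beta''(n)||\nabla n|^2-M\sup\beta .
\end{equation}
By approximation, $\mathcal M(\ell,t)+\ell Mt$ is nondecreasing in $t$. So $M_*=\lim_{\ell\to\infty}\lim_{t\uparrow T}\mathcal M(\ell,t)$ exists, and
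\begin{equation}\label{Mup}
\mathcal M(\ell,t)\le M_*+\ell M(T-t).
\end{equation}

\begin{lemma}\label{typeII}
For every $A>0$, we have $\mathcal M(A/(T-t),t)\to M_*$ as $t\uparrow T$.
\end{lemma}
\begin{proof}
By monotonicity in $\ell$, the lower limit is at least $M_*$. Suppose that $h_k=T-t_k\to0$ and $\mathcal M(A/h_k,t_k)\ge M_*+4\delta$ for some $\delta>0$. For $0\le s<1$, put
\[
n^k(x,s)=h_kn(\sqrt{h_k}\,x,t_k+h_ks),\qquad q_k(\ell,s)=\int\min(n^k(s),\ell)-M_* .
\]
For each fixed $\ell>0$, we have $-o(1)\le q_k(\ell,s)\le\ell M$ uniformly in $s$, by \eqref{Mup}. In particular $4\delta\le AM$.

Let $\ell_1=\delta/M$ and $s_0=\delta/(AM)$. For $s\le s_0$ we have $q_k(A,s)\ge3\delta$. Hence, for fixed $\eta\in(0,\ell_1)$ and large $k$,
\[
|\{n^k>\ell_1\}|\ge\frac{q_k(A,s)-q_k(\ell_1,s)}A\ge\frac{2\delta}A,\qquad
|\{n^k>\eta\}|\le\frac{q_k(\eta,s)-q_k(\eta/2,s)}{\eta/2}\le3M .
\]
Put $\Gamma=\ln(\ell_1/\eta)$ and $v=\min(\ln^+(n^k/\eta),\Gamma)$. Sobolev's inequality $\int v^2\le C|\{v>0\}|\int|\nabla v|^2$ gives $\int|\nabla v|^2\gtrsim\delta\Gamma^2/A$.

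Now apply \eqref{concave} to $n^k$ with $\beta(n)=\int_\eta^{\ell_1}\min(n,\ell)\ell^{-2}d\ell$. Then $\sup\beta=\Gamma$ and $|\beta''(n^k)||\nabla n^k|^2=|\nabla v|^2$. By the bounds on $q_k$, the increment of $\int\beta(n^k)$ over $[0,s_0]$ is at most $M\Gamma+o(1)$. Thus $s_0\delta\Gamma^2/A\lesssim\Gamma$, which is false for small $\eta$.
\end{proof}

\begin{lemma}\label{epsreg}
There is an absolute constant $\eps_1>0$ with the following property. If $\rho\le1$ and $\int_{B_{4\rho}(x_0)}n(t)\le\eps_1$ for $t_0\le t<T$, then $n$ is bounded on $B_\rho(x_0)\times[t_0,T)$. The bound does not depend on $x_0$.
\end{lemma}
\begin{proof}
Let $\phi$ be a cut-off for $B=B_{4\rho}(x_0)$ that equals one on $B_{2\rho}(x_0)$. Put $\chi=\phi^{12}$ and $Z=\|\nabla(n\chi)\|_2^2$. By \eqref{neq},
\[
\frac12\frac d{dt}\int n^2\chi^2+Z=\frac12\int n^3\chi^2+\int n^2\big(|\nabla\chi|^2+\chi\,\bb\cdot\nabla\chi\big).
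\]
The inequality $\|v\|_2\le C\|\nabla v\|_1$ for $v=n^{3/2}\chi$ gives $\int n^3\chi^2\le C\eps_1(Z+\int n^2|\nabla\chi|^2)$. We choose $\eps_1$ so that $C\eps_1\le1$. The remaining terms are at most $C_\rho(1+\|\bb\|_{L^{3/2}(B)})\|n\phi^{11}\|_6^2$, and
\[
\|n\phi^{11}\|_6^2\le M^{1/6}\|n\chi\|_{11}^{11/6}\le C_\rho Z^{11/12}.
\]
By Young's inequality, $\frac d{dt}\int n^2\chi^2+\frac12Z\le C_\rho(1+\|\bb\|_{L^{3/2}(B)})^{12}$, and the right side is integrable. So $n\chi\in L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^3_tL^6_x$. Lemma \ref{moser} with $V=n$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $t_l\uparrow T$ be such that $h_l\D(t_l)$ is bounded, where $h_l=T-t_l$. Such sequences exist by \eqref{life}. Apply \eqref{decomp} at $t_l$, and pass to a subsequence along which the number of bubbles is constant and each $\lambda_j^l/\sqrt{h_l}$ converges in $[0,\infty]$. We move the bubbles with a nonzero limit into the remainder. This gives
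\[
n(t_l)=\Sigma^l+g^l,\qquad\Sigma^l=\sum_{j=1}^NU_{a_j^l,\lambda_j^l},\qquad\lambda_j^l=o(\sqrt{h_l}),\qquad\|g^l\|_2^2\le\frac C{h_l},
\]
and $|a_i^l-a_j^l|\ge\sqrt{h_l}/C$. Here $C$ may depend on the sequence, but not on $l$.

Let $S_l$ be the union of the balls $B_{s_l}(a_j^l)$, where $\max_j\lambda_j^l\ll s_l\ll\sqrt{h_l}$. For $A>0$,
\[
\big|(n(t_l)-A/h_l)_+-\Sigma^l\big|\le
\begin{cases}|g^l|+A/h_l&\text{on }S_l,\\ \Sigma^l+h_l|g^l|^2/A&\text{outside }S_l.\end{cases}
\]
Therefore $\limsup_l\|n(t_l)-\Sigma^l-\min(n(t_l),A/h_l)\|_1\le C/A$. By Lemma \ref{typeII},
\begin{equation}\label{ui}
\lim_{\ell\to\infty}\limsup_{l\to\infty}\big\|n(t_l)-\Sigma^l-\min(n(t_l),\ell)\big\|_1=0 .
\end{equation}
So $n(t_l)-\Sigma^l$ is tight and uniformly integrable. Along a subsequence it converges weakly in $L^1$ to some $n_*\ge0$. By tightness the centers $a_j^l$ are bounded, and we may assume that they converge to points $a_j$. Hence
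\[
n_T=8\pi\sum_{j=1}^N\delta_{a_j}+n_*,\qquad M_*=M-8\pi N .
\]
In particular, $N$ and $n_*$ do not depend on the sequence. By Lemma \ref{low}, $n_*>0$.

Let $\mathcal S$ be the set of atoms of $n_T$. Lemma \ref{epsreg} applies near each point outside $\mathcal S$, by narrow convergence. It also applies with $\rho=1$ and $t_0=0$ at all distant points, by tightness. So $n$ is bounded outside every neighborhood of $\mathcal S$. By Lemma \ref{loc}, $\mathcal S$ is not empty.

Locally outside $\mathcal S$ and up to time $T$, we have $n\in L^2_tH^1_x$ and $n\bb\in L^2_{t,x}$. Hence $\partial_tn\in L^2_tH^{-1}_x$ there, and $n(t)\to n_*$ in $L^2_{\rm loc}(\R^2\setminus\mathcal S)$. With tightness, this completes (i). With the uniform integrability from \eqref{ui}, it gives $n(t_l)-\Sigma^l\to n_*$ in $L^1$, which is (iii).

Since $M_*<M$, Lemma \ref{typeII} shows that for each $A$ we have $\|n(t)\|_\infty>A/(T-t)$ near $T$. The two bounds in (ii) are contained in Propositions \ref{diss} and \ref{transport}.
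\end{proof}

\section{Growth of the Fluid Velocity}\label{s6}
The idea behind Theorem \ref{thm2} is that a planar flow of finite dissipation cannot balance a point force.

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $|\bu|\le K_0(T-t)^{-1/2}$ near $(x_i,T)$. We show that $k_i=1$. Constants may depend on the path. By \eqref{life} there are $h_l\to0$ with $\int_{T-2h_l}^{T-h_l}\D\le C$. Put
\[
n^l(x,s)=h_ln(x_i+\sqrt{h_l}\,x,T+h_ls),\qquad\bu^l(x,s)=\sqrt{h_l}\,\bu(x_i+\sqrt{h_l}\,x,T+h_ls).
\]
For $s\in[-2,-1]$, the fields $\bu^l$ are locally uniformly bounded, and $\nabla\bu^l$ is bounded in $L^2_{s,x}$.

\smallskip\noindent{\bf Step 1}: \emph{The limit of the density.}
By \eqref{weak}, along a subsequence $n^l(s)\to\mu(s)$ vaguely for all $s\in[-2,-1]$, and $s\mapsto\int\chi\,d\mu(s)$ is Lipschitz for $\chi\in C_c^2$. Now integrate \eqref{weak} up to time $T$, with a cut-off $\chi_L$ at radius $L\ge1$ in the rescaled variables. This gives $|\int\chi_L\,d\mu(s)-8\pi k_i|\le C/L$. So the measures $\mu(s)$ are tight and have mass $8\pi k_i$.

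By Fatou's lemma, $\liminf_lh_l\D(T+h_ls)<\infty$ for a.e.\ $s$. For such $s$, Theorem \ref{thm1}(iii) shows that
\[
\mu(s)=8\pi\sum_{j=1}^{k_i}\delta_{a_j(s)}
\]
with distinct points $a_j(s)$. By continuity, this representation holds on an interval $J$, with separated Lipschitz curves $a_j$.

Assume that $k_i\ge2$. Choose $a_1$ to be an extreme point of the configuration at some time in $J$. After shrinking $J$, there is a unit vector ${\bf e}$ such that
\[
F(s):=32\pi\sum_{j\ne1}\frac{(a_j(s)-a_1(s))\cdot{\bf e}}{|a_j(s)-a_1(s)|^2}>0\qquad\text{on }J .
\]

\noindent{\bf Step 2}: \emph{The momentum equation.}
Let $\vartheta$ be smooth, with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. Let $\psi$ be the linear function with $\nabla^\perp\psi={\bf e}$, and put
\[
\Phi_\eps=\nabla^\perp\big(\psi\,\vartheta(\ln|x|/\ln\eps)\big).
\]
This field is divergence free, is supported in $\overline{B_\eps}$, and equals ${\bf e}$ near the origin. Moreover $\|\Phi_\eps\|_{H^1}^2\le C/|\ln\eps|$. Let $\Psi(x,s)=\omega(s)\Phi_\eps(x-a_1(s))$, where $0\le\omega\in C_c^\infty(J)$ and $\omega\not\equiv0$.

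Since $\int_0^T\|\bu\|_2^2<\infty$, the local martingale ${\bf Z}(t)=\int_0^t\mathcal P{\bf f}(\bu)dW$ almost surely has a limit ${\bf Z}(T)$ in $L^2$. Let ${\bf v}^l$ be the rescaling of $\bu-{\bf Z}+{\bf Z}(T)$. The $L^2$ norm is invariant under \eqref{scale}, so ${\bf v}^l-\bu^l\to0$ in $L^\infty_sL^2_x$. The momentum equation holds pathwise in the form
\[
\iint n^l\nabla c^l\cdot\Psi=\iint\big(-{\bf v}^l\cdot\partial_s\Psi-\bu^l\otimes\bu^l:\nabla\Psi+\nabla\bu^l:\nabla\Psi\big).
\]
The right side is at most $C\|\Phi_\eps\|_{H^1}$, with $C$ independent of $l$ and $\eps$.

For the left side we use \eqref{sym}. The kernel is bounded and vanishes at infinity. For small $\eps$ it is continuous at each point of the support of $\mu\otimes\mu$, because $\Psi$ is constant near each atom. So the left side converges to $\int\omega F\,ds>0$, which does not depend on $\eps$. Letting $\eps\to0$ gives a contradiction.
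\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We consider even densities and $\bu_0=0$. By uniqueness, $n$ stays even. Suppose that the solution blows up. Since $M<24\pi$, Theorem \ref{thm1} leaves two possibilities:
\[
\text{(A)}\quad\mathcal S=\{0\},\qquad\qquad\text{(B)}\quad\mathcal S=\{a,-a\}\ \text{ with }a\ne0 .
\]

\noindent{\bf Step 1}: \emph{A segment joining (A) to (B).}
Let $\gamma_\sigma=(\pi\sigma^2)^{-1}e^{-|x|^2/\sigma^2}$. Fix $8\pi<m<M/2$ and a unit vector ${\bf e}$, and consider
\[
n^1=(M-2m)\gamma_1+m\gamma_\sigma(\cdot-{\bf e})+m\gamma_\sigma(\cdot+{\bf e}).
\]
As $\sigma\to0$, we have $\F[n^1]=4m(1-\frac m{8\pi})\ln\frac1\sigma+O(1)\to-\infty$. By Proposition \ref{diss}, the blow-up time tends to zero, and \eqref{hyp} holds from $t=0$ with $\Lambda$ independent of $\sigma$. By \eqref{holder}, the final measure gives the origin mass at most $M-2m+o(1)<8\pi$. So $n^1$ is of type (B) for a small $\sigma$, which we fix.

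Put $n^0=M\gamma_1$. We now concentrate $n^0$ and $n^1$ by a common large factor, using \eqref{scale}, and keep their names. By \eqref{conc} and \eqref{life}, all solutions with data on the segment between them blow up before time $1$, and they satisfy \eqref{hyp} with a common $\Lambda$. The datum $n^1$ is still of type (B). The radial datum $n^0$ is of type (A), because its finite set $\mathcal S$ is invariant under rotations.

Assume from now on that $|\bu_\theta|\le K_0$ for all $\theta$. Constants may depend on $M$, $\Lambda$ and $K_0$.

\smallskip\noindent{\bf Step 2}: \emph{The blow-up time is continuous.}
Let $\nu$ be as in Proposition \ref{transport}. Apply Lemma \ref{key} with $\eta=\sqrt\nu/K_0$, using \eqref{crude} when $r^2\D\ln(1/r)>\eps_0$. We obtain
\begin{equation}\label{osg}
(r^2)'\le-1+Cr^2\ln(1/r)\,\D\qquad\text{a.e. on }\{r<\min(\nu,1/e)\}.
\end{equation}
Let $\theta_l\to\theta$. By Lemma \ref{loc}, it suffices to exclude that $\tau_{\theta_l}\ge\tau_\theta+2\delta$ for some $\delta>0$ and all $l$. In that case, \eqref{life} gives $\int_0^{\tau_\theta+\delta}\D_{\theta_l}\le C_\delta$.

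The final measure of $n_\theta$ has an atom of mass at least $8\pi$, and its regular part is positive. So its Gaussian average about this atom exceeds $8\pi$ at every radius. Hence $r_{\theta_l}(t_0)$ is as small as we wish, if $t_0<\tau_\theta$ is close to $\tau_\theta$ and $l$ is large.

By \eqref{osg}, $(\ln\ln(1/r))'\ge-C\D$. Thus, for any small $\bar r>0$, we can arrange that $r_{\theta_l}\le\bar r$ on $[t_0,\tau_\theta+\delta]$. Integrating \eqref{osg} over this interval gives $0\le\bar r^2-\delta+C\bar rC_\delta$. This is false for small $\bar r$.

\smallskip\noindent{\bf Step 3}: \emph{Conclusion.}
By Step 2, \eqref{holder} and Lemma \ref{loc}, the final measure depends continuously on $\theta$ in the narrow topology. Since atoms have mass at least $8\pi$, the set of parameters of type (A) is closed.

Now let $\theta_l\to\theta$ be of type (B), with atoms at $\pm a_l$. By tightness we may assume that $a_l\to a$. If $a=0$, the final measure of $n_\theta$ has mass at least $16\pi$ at the origin. This contradicts Theorem \ref{thm2}, because $\bu_\theta$ is bounded. So $a\ne0$, and $\theta$ is of type (B).

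We have split $[0,1]$ into two disjoint nonempty closed sets, which is impossible. Hence no bound $K_0$ exists.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968).
\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame, Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions, \emph{Electron. J. Differential Equations} (2006), No. 44.
\bibitem{BC} F. Buseghin and C. Collot, Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller-Segel system, arXiv:2606.20870.
\bibitem{CLW} H. Chen, J.-M. Li and K. Wang, Blow up analysis for Keller-Segel system, arXiv:2210.12299.
\bibitem{CP} S. Childress and J. K. Percus, Nonlinear aspects of chemotaxis, \emph{Math. Biosci.} 56 (1981).
\bibitem{CW} K. S. Chou and T. Y. H. Wan, Asymptotic radial symmetry for solutions of $\Delta u+e^u=0$ in a punctured disc, \emph{Pacific J. Math.} 163 (1994).
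\bibitem{CGMN} C. Collot, T.-E. Ghoul, N. Masmoudi and V. T. Nguyen, Singularity formed by the collision of two collapsing solitons in interaction for the 2D Keller-Segel system, arXiv:2409.05363.
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{GH} Y. Gong and S. He, On the $8\pi$-critical-mass threshold of a Patlak-Keller-Segel-Navier-Stokes system, \emph{SIAM J. Math. Anal.} 53 (2021).
\bibitem{HV} M. A. Herrero and J. J. L. Vel\'azquez, Singularity patterns in a chemotaxis model, \emph{Math. Ann.} 306 (1996).
\bibitem{KLT} F. Kong, C.-C. Lai and K. Tawri, Global well-posedness of the 2D stochastic self-consistent Keller-Segel-Navier-Stokes system with subcritical cellular mass, arXiv:2605.17114.
\bibitem{KT} F. Kong and K. Tawri, Suppression of blow-up in two-dimensional Keller-Segel systems by stochastic Couette flows, arXiv:2609.25551.
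\bibitem{LWZ} C.-C. Lai, J. Wei and Y. Zhou, Global existence of free-energy solutions to the 2D Patlak-Keller-Segel-Navier-Stokes system with critical and subcritical mass, arXiv:2101.08306.
\bibitem{NU} A. I. Nazarov and N. N. Ural'tseva, The Harnack inequality and related properties for solutions of elliptic and parabolic equations with divergence-free lower-order coefficients, \emph{St. Petersburg Math. J.} 23 (2012).
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
\bibitem{SS} T. Senba and T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, \emph{Adv. Differential Equations} 6 (2001).
\bibitem{Suz} T. Suzuki, \emph{Free Energy and Self-Interacting Particles}, Birkh\"auser, 2005.
\bibitem{WWZ} W. Wang, D. Wei and Z. Zhang, Critical mass threshold for the 2D Patlak-Keller-Segel-Navier-Stokes system, arXiv:2606.02070.
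\bibitem{Wei} D. Wei, Global well-posedness and blow-up for the 2-D Patlak-Keller-Segel equation, \emph{J. Funct. Anal.} 274 (2018).
\bibitem{ZZ} J. Zhai and T. Zhang, 2D stochastic chemotaxis-Navier-Stokes system, \emph{J. Math. Pures Appl.} 138 (2020).
\bibitem{Zh} Q. S. Zhang, Gaussian bounds for the fundamental solutions of $\nabla(A\nabla u)+B\nabla u-u_t=0$, \emph{Manuscripta Math.} 93 (1997).
\end{thebibliography}
\end{document}
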